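\documentclass[12pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{corollary}[subsection]{Corollary}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\sR{\mathcal{R}}
\def\ord{\mathrm{ord}}
\def\v#1{{\mathbf #1}}
\newcommand*\Bell{{\boldsymbol\ell}}
\DeclareMathOperator{\CT}{CT}

\title{Dwork congruences from necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Beukers and Vlasenko's
paper~\cite{DC-II}, which extends Dwork's congruences to matrices of
A-hypergeometric series.

The classical case already shows our point of view. Let $p$ be an odd prime, let
$F(z)=\sum_{k\ge0}\binom{2k}{k}^2(z/16)^k$ be the period of the Legendre family of
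elliptic curves, and let $F_m(z)$ be the sum of its terms with $k<m$.
Dwork~\cite{dwork69} proved that
\begin{equation}\label{legendre}
F(z)/F(z^p)\equiv F_{p^s}(z)/F_{p^{s-1}}(z^p)\pmod{p^s}.
\end{equation}
In terms of $A_m=F_m/F$ this reads $A_{p^s}(z)\equiv A_{p^{s-1}}(z^p)\pmod{p^s}$.
The powers $c(z)^m$ of any $c\in\Z_p[[z]]$ satisfy the same congruence, by Gauss's
form of Fermat's little theorem. We shall deduce the first fact from the second.
Counting necklaces shows that the error in congruences of this kind is additive.
It can therefore be evaluated on any system of generators, and for suitable
generators it tends to the error in Gauss's congruence.

Dwork's result was extended to constant terms of powers of a Laurent polynomial by
Samol and van Straten~\cite{SvS15} and by Mellit and Vlasenko~\cite{MeV16}.
Elementary proofs of matrix congruences, for coefficients of powers of polynomials
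in place of truncations, are due to Vlasenko~\cite{HHW} and to Varchenko and
Zudilin~\cite{VZ}. These two papers construct auxiliary `ghost' polynomials
recursively, control their divisibility and their Newton polytopes, and then analyse
a matrix recurrence of growing length. For the relation between Hasse--Witt matrices
and period series see also~\cite{AS16,AS20,HLYY}. The congruences for truncated
A-hypergeometric matrices are \cite[Theorem~5.3]{DC-II}. The proof there uses a
Cartier operator on $p$-adically completed modules of rational functions, the
theorem of~\cite{DC-I} on the quotients of these modules by formal derivatives, and
period maps modulo~$m$.

We obtain the same result, for all primes $p$ and all $m$, as Theorem~\ref{main}.
The proof uses none of these constructions and quotes no other result. Its
arithmetic part is one induction, carried out in Section~\ref{sec:powers}.
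Section~\ref{sec:A-hyp} adds an inequality which makes the A-hypergeometric series
converge. The remaining two sections are examples. The truncations are those which
are defined in~\cite{DC-II} as constant terms and used in the proof there. Their
description in that paper by a bound on exponents is off by one in some entries,
see Remark~\ref{cutoff}.

Several ingredients are borrowed. Lemma~\ref{necklace} is the classical count of
necklaces, which was related to the addition of Witt vectors by Metropolis and
Rota~\cite{MR83}. The earlier argument closest to ours is Stienstra's computation
of the logarithm of an Artin--Mazur formal group~\cite{St87}, adapted to toric
hypersurfaces by Zhang~\cite{Zh20}. There too one takes powers of multiples of a
polynomial, and Lemma~\ref{kernel} is an elementary counterpart of discarding
\v{C}ech coboundaries. The step we have not seen elsewhere is the passage to the
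limit over generators in the proof of Theorem~\ref{gauss-periods}.

\bigskip
We now fix the notation. Let $p$ be any prime. Our coefficient ring $K$ is the
completion of a graded domain $\bigoplus_{d\in\Z}K_d$. Its elements are the formal
sums $\sum_{d\ge d_0}c_d$ with $c_d\in K_d$, and a sequence tends to $0$ when its
lowest degrees tend to infinity. Then $K$ is a domain and its ring operations are
continuous. Divisibility by $p^s$ is tested degree by degree, so congruences modulo
$p^s$ pass to limits. A matrix of the form $I+(\text{terms of positive degree})$ is
inverted by the geometric series. In particular, matrices tending to $I$ are
eventually invertible and their inverses tend to $I$.

Let $\sigma$ be a continuous ring endomorphism of $K$ with
$\sigma(c)\equiv c^p\pmod p$ for all $c\in K$. It acts on vectors and matrices
entrywise. Raising a congruence modulo $p^r$, $r\ge1$, to the $p$th power gives one
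modulo $p^{r+1}$. Hence we have \emph{Gauss's congruence}
\begin{equation}\label{gauss}
c^m\equiv\sigma(c^{m/p})\pmod{p^{\ord_p(m)}}\qquad\text{for } c\in K,\ p\mid m.
\end{equation}
We write $K[\v x^{\pm1}]$ for the ring of Laurent polynomials in $x_1,\ldots,x_n$ and
$\CT$ for the constant term with respect to $\v x$. As in~\cite{DC-II}, we call a
subset $\mu$ of a polytope $\Delta$ \emph{open} if it is obtained from $\Delta$ by
removing some (possibly none) of its closed faces.

\section{Powers}\label{sec:powers}

Let $f\in K[\v x^{\pm1}]$ have at least two terms. Let $\Delta\subset\R^n$ be its
Newton polytope, $\mu\subseteq\Delta$ an open subset and $\v a_1,\ldots,\v a_h$ the
lattice points of $\mu$. We work in the $K$-algebra
\[
B=K+f\cdot K[\v x^{\pm1}].
\]
A nonzero multiple of $f$ has at least two terms, namely its first and last in the
lexicographic order. So an element of $B$ is uniquely of the form $c-fu$ with
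$c\in K$ and $u\in K[\v x^{\pm1}]$, and we can define a $K$-linear map to column
vectors by
\[
\pi:B\to K^h,\qquad \pi(c-fu)=\bigl(\CT(\v x^{\v a_j}u)\bigr)_{1\le j\le h}.
\]

\begin{lemma}\label{kernel}
Every element of $\ker\pi$ is a finite sum of elements $b\in B$ which satisfy
$\pi(b^k)=0$ for all $k\ge1$.
\end{lemma}

\begin{proof}
An element of $\ker\pi$ is a sum of a constant and of terms $cf\v x^{-\v a}$ with
$c\in K$ and $\v a\in\Z^n\setminus\mu$. Constants have the required property.
Suppose that $\pi((cf\v x^{-\v a})^k)\ne0$. Then $\v x^{k\v a-\v a_j}$ occurs in
$f^{k-1}$ for some $j\le h$, so
\[
\v a=\tfrac1k\,\v a_j+\tfrac{k-1}k\,\v w\qquad\text{with }\v w\in\Delta.
\]
Thus $\v a\in\Delta$, and every face containing $\v a$ contains $\v a_j$. Since
$\v a_j\in\mu$ and $\mu$ is open, we get $\v a\in\mu$, a contradiction.
\end{proof}

\begin{lemma}\label{necklace}
There are finite lists $W_1,W_2,\ldots$ of monomials in $X,Y$, with $W_1=(X,Y)$,
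such that for every $m\ge1$
\[
(X+Y)^m=\sum_{d\mid m}d\sum_{w\in W_d}w(X,Y)^{m/d}.
\]
\end{lemma}

\begin{proof}
Expand the left-hand side into words of length $m$. Each of them is a power of a
unique primitive word, that is, a word which is not a power of a shorter one. The
primitive words of length $d$ fall into rotation classes of exactly $d$ elements,
and all words in a class give the same monomial. Let $W_d$ list these monomials,
one for each class.
\end{proof}

Choose $g_1,\ldots,g_h\in 1+f\cdot K[\v x^{\pm1}]$ and let $\psi_m$ be the
$h\times h$ matrix with columns $\pi(g_1^m),\ldots,\pi(g_h^m)$. Explicitly,
\begin{equation}\label{psi}
(\psi_m)_{ji}=\CT\Bigl(\v x^{\v a_j}\,\frac{1-g_i^m}{f}\Bigr).
\end{equation}

\begin{theorem}\label{gauss-periods}
Assume that $\psi_M$ tends to a matrix $\Psi\in\mathrm{GL}_h(K)$ as $M\to\infty$,
and put $\lambda(b)=\Psi^{-1}\pi(b)$. Then for all $b\in B$ and all $m$ divisible
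by $p$ we have
\[
\lambda(b^m)\equiv\sigma\bigl(\lambda(b^{m/p})\bigr)\pmod{p^{\ord_p(m)}}.
\]
\end{theorem}

\begin{proof}
For $m\ge1$ put $D_m(b)=\lambda(b^m)-\sigma(\lambda(b^{m/p}))$, where the second
term is omitted if $p\nmid m$. We show by induction on $m$ that
$D_m(b)\equiv0\pmod{p^s}$ for all $b\in B$, where $s=\ord_p(m)$. There is nothing to
prove if $s=0$, so let $p\mid m$.

Apply Lemma~\ref{necklace} with the exponents $m$ and $m/p$. The divisors of $m/p$
are the divisors $d$ of $m$ for which $p$ divides $m/d$, and $\lambda,\sigma$ are
additive. Therefore
\[
D_m(b+b')=\sum_{d\mid m}d\sum_{w\in W_d}D_{m/d}\bigl(w(b,b')\bigr)
\qquad\text{for } b,b'\in B.
\]
By the induction hypothesis each term with $d>1$ is divisible by
$p^{\ord_p(d)+\ord_p(m/d)}=p^s$. Hence
\begin{equation}\label{additive}
D_m(b+b')\equiv D_m(b)+D_m(b')\pmod{p^s}.
\end{equation}
Together with Lemma~\ref{kernel} this shows that $D_m$ vanishes modulo $p^s$ on
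$\ker\pi$.

Now fix $b\in B$. As $\Psi^{-1}\psi_M\to I$, the matrix $\psi_M$ is invertible for
large $M$. Let $c_1,\ldots,c_h$, depending on $M$, be the components of
$\psi_M^{-1}\pi(b)$. Then $b-\sum_ic_ig_i^M\in\ker\pi$, so that modulo $p^s$
\[
D_m(b)\equiv\sum_{i=1}^hD_m(c_ig_i^M)
=\sum_{i=1}^h\Bigl(c_i^m\,\lambda(g_i^{Mm})
-\sigma\bigl(c_i^{m/p}\,\lambda(g_i^{Mm/p})\bigr)\Bigr).
\]
Let $M\to\infty$. Both $\lambda(g_i^{Mm})$ and $\lambda(g_i^{Mm/p})$ tend to the
$i$th standard basis vector, and $c_i$ tends to the $i$th component $\lambda_i(b)$ of
$\lambda(b)$. So the right-hand side tends to the vector with components
$\lambda_i(b)^m-\sigma(\lambda_i(b)^{m/p})$. These are divisible by $p^s$
by~\eqref{gauss}. The left-hand side does not depend on $M$, and we conclude that
$D_m(b)\equiv0\pmod{p^s}$.
\end{proof}

\begin{corollary}\label{ratio}
Under the assumption of Theorem~\ref{gauss-periods} put $A_m=\Psi^{-1}\psi_m$. Let
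$\delta$ be a derivation of $K$ with $\delta\circ\sigma=p\,\sigma\circ\delta$. Then
for all $m$ divisible by $p$
\[
A_m\equiv\sigma(A_{m/p})\quad\text{and}\quad\delta(A_m)\equiv0\pmod{p^{\ord_p(m)}}.
\]
\end{corollary}

\begin{proof}
The columns of $A_m$ are the vectors $\lambda(g_i^m)$, which gives the first
congruence. Applying $\delta$ to it we find
$\delta(A_m)\equiv p\,\sigma(\delta(A_{m/p}))\pmod{p^{\ord_p(m)}}$, and the second
follows by induction on $\ord_p(m)$.
\end{proof}

\section{Example}

Let $g\in\Z_p[\v x^{\pm1}]$ have a Newton polytope $\Delta$ whose only interior
lattice point is $\v 0$. Take $K=\Z_p[[t]]$ with $\sigma(t)=t^p$, and let $f=1-tg$,
$\mu=\Delta^\circ$ and $g_1=tg$. Then $h=1$, and~\eqref{psi} becomes
\[
\psi_m(t)=\sum_{k=0}^{m-1}\CT(g^k)\,t^k.
\]
These polynomials tend to a series $\Psi(t)$ with constant term $1$. The first
congruence of Corollary~\ref{ratio} says that
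\[
\Psi(t)/\Psi(t^p)\equiv\psi_m(t)/\psi_{m/p}(t^p)\pmod{p^{\ord_p(m)}}.
\]
For $m=p^s$ this is the theorem of Mellit and Vlasenko~\cite{MeV16}, and for general
$m$ it is the extension given in~\cite[Section~3]{DC-II}. When $p$ is odd, the choice
$g=\frac1{16}(2+x+1/x)(2+y+1/y)$ yields~\eqref{legendre}.

\section{A-hypergeometric series}\label{sec:A-hyp}

Let $\v a_1,\ldots,\v a_N$ be distinct points of $\Z^n$ with convex hull $\Delta$, and
let $v_1,\ldots,v_N$ be variables. Put
\[
y_r=v_r\v x^{\v a_r},\qquad f=y_1+\cdots+y_N,\qquad
g_i=1-\frac f{y_i}=-\sum_{r\ne i}\frac{y_r}{y_i}.
\]
The normalized periods of~\cite[Section~5]{DC-II} are the constant terms of $y_j/f$,
expanded in powers of $g_i$. They and their truncations are given by
\begin{equation}\label{periods}
\begin{aligned}
\tilde\Psi_{ji}&=\sum_{k\ge0}\CT\Bigl(\frac{y_j}{y_i}\,g_i^k\Bigr),\\
(\tilde\psi_m)_{ji}&=\sum_{k=0}^{m-1}\CT\Bigl(\frac{y_j}{y_i}\,g_i^k\Bigr)
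=v_j\CT\Bigl(\v x^{\v a_j}\,\frac{1-g_i^m}f\Bigr).
\end{aligned}
\end{equation}
The summands with $k=0$ form the identity matrix. The $k$th summand is an integral
combination of monomials $\v v^{\Bell}$ with exponents in
\[
L_i=\Bigl\{\Bell\in\Z^N\;\Big|\;\sum_r\ell_r=0,\ \sum_r\ell_r\v a_r=\v 0,\
\ell_r\ge0\text{ for }r\ne i\Bigr\},
\]
where $-\ell_i=k$ if $j=i$ and $-\ell_i=k+1$ if $j\ne i$. The multinomial theorem
gives the familiar A-hypergeometric form
\begin{equation}\label{explicit}
\tilde\Psi_{ji}=I_{ji}+\sum_{\Bell\in L_i\setminus\{\v 0\}}(-1)^{\ell_i+1}\,\ell_j\,
\frac{(-\ell_i-1)!}{\prod_{r\ne i}\ell_r!}\;\v v^{\Bell}.
\end{equation}

Let $C\subset\R^N$ be the convex cone generated by $L_1,\ldots,L_N$, and let $\sR$ be
the set of series in $\v v$ with integer coefficients and exponents in $C\cap\Z^N$.
Adolphson and Sperber~\cite[Proposition~2.9]{AS16} showed that such a cone contains
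no line, see also~\cite[Lemma~5.2]{DC-II}. One sees this directly by lifting the
points $\v a_r$ to a paraboloid, as in the usual construction of Delaunay
subdivisions. We write $\|\cdot\|$ for the Euclidean norm.

\begin{lemma}\label{degree}
For every $\Bell\in C$ we have $\sum_r\ell_r\|\v a_r\|^2\ge\frac12\sum_r|\ell_r|$.
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that $\Bell\in L_i$ for some $i$. Then
\[
\sum_r\ell_r\|\v a_r\|^2=\sum_r\ell_r\|\v a_r-\v a_i\|^2\ge\sum_{r\ne i}\ell_r
=\frac12\sum_r|\ell_r|.\qedhere
\]
\end{proof}

Grade $\Z[v_1^{\pm1},\ldots,v_N^{\pm1}]$ by $\deg v_r=\|\v a_r\|^2$ and let $K$ be its
completion. By Lemma~\ref{degree} the monomials $\v v^{\Bell}\ne1$ with $\Bell\in C$
have positive degree, and there are finitely many of each degree. So $\sR$ is a
closed subring of $K$. In both rings a congruence modulo $p^s$ means the congruence
of all coefficients.

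\begin{theorem}[Beukers--Vlasenko]\label{main}
Let $\mu\subseteq\Delta$ be an open set with $h\ge1$ lattice points, all of which
occur among the $\v a_r$. Let $\tilde\Psi$ and $\tilde\psi_m$ be the $h\times h$
matrices with the entries~\eqref{periods} for $\v a_j,\v a_i\in\mu$. Let $p$ be a
prime, $\sigma$ the substitution $(v_1,\ldots,v_N)\mapsto(v_1^p,\ldots,v_N^p)$ and
$\delta$ one of the derivations $v_r\frac{\partial}{\partial v_r}$. Then
$\tilde\Psi$ and all $\tilde\psi_m$ are invertible over $\sR$, and
\begin{equation}\label{frobenius}
\tilde\Psi\cdot\sigma(\tilde\Psi)^{-1}\equiv
\tilde\psi_m\cdot\sigma(\tilde\psi_{m/p})^{-1}\pmod{p^{\ord_p(m)}},
\end{equation}
\begin{equation}\label{connection}
\delta(\tilde\Psi)\cdot\tilde\Psi^{-1}\equiv
\delta(\tilde\psi_m)\cdot\tilde\psi_m^{-1}\pmod{p^{\ord_p(m)}}
\end{equation}
for all $m\ge1$. (Both congruences are empty when $p\nmid m$.)
\end{theorem}

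\begin{proof}
The matrices $\tilde\Psi$ and $\tilde\psi_m$ have entries in $\sR$ and are of the form
$I+(\text{terms of positive degree})$, so they are invertible over $\sR$. If $N=1$
they all equal $1$. Let $N\ge2$, and number the points so that
$\mu\cap\Z^n=\{\v a_1,\ldots,\v a_h\}$.

The map $\sigma$ multiplies degrees by $p$ and $\delta$ preserves them, so both act
continuously on $K$. The relations $\sigma(c)\equiv c^p\pmod p$ and
$\delta\circ\sigma=p\,\sigma\circ\delta$ hold on Laurent polynomials, hence on $K$.
Comparing~\eqref{periods} with~\eqref{psi} we see that $\tilde\psi_m=V\psi_m$, where
$V=\mathrm{diag}(v_1,\ldots,v_h)$. By Lemma~\ref{degree} all terms of the $k$th
summand in~\eqref{periods} have degree at least $k$. Thus $\psi_M$ tends to the
invertible matrix $\Psi=V^{-1}\tilde\Psi$, and Corollary~\ref{ratio} applies. Since
$\tilde\psi_m=\tilde\Psi A_m$, it gives for $p\mid m$, modulo $p^{\ord_p(m)}$,
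\begin{align*}
\tilde\psi_m&\equiv\tilde\Psi\,\sigma(A_{m/p})
=\tilde\Psi\,\sigma(\tilde\Psi)^{-1}\,\sigma(\tilde\psi_{m/p}),\\
\delta(\tilde\psi_m)&\equiv\delta(\tilde\Psi)\,A_m
=\delta(\tilde\Psi)\,\tilde\Psi^{-1}\,\tilde\psi_m.
\end{align*}
Multiply on the right by $\sigma(\tilde\psi_{m/p})^{-1}$ and by $\tilde\psi_m^{-1}$
respectively.
\end{proof}

\begin{remark}\label{cutoff}
The matrix $\tilde\psi_m$ retains the terms of~\eqref{explicit} with $-\ell_i<m$ on
the diagonal and those with $-\ell_i\le m$ off the diagonal. In~\cite{DC-II} it is
defined by the constant term in~\eqref{periods}, and the proof there concerns this
matrix. It is also described there by a single bound for all entries, once as
$-\ell_i<m$ and once as $-\ell_i\le m$. These descriptions should be read in the
above sense. We shall see in Section~\ref{sec:example} that~\eqref{frobenius} fails
with either single bound.
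\end{remark}

Theorem~\ref{gauss-periods} also covers the higher Hasse--Witt matrices $\beta_m$
of~\cite{HHW}, with entries $(\beta_m)_{ji}=\CT(\v x^{\v a_j-m\v a_i}f^{m-1})$.
The $i$th column of $\beta_m$ is $-\pi(b^m)$ for $b=f\v x^{-\v a_i}$, so the proof of
Corollary~\ref{ratio} applies to $\Psi^{-1}\beta_m$. For $p\mid m$ we get
\[
\beta_m\equiv\Psi\,\sigma(\Psi)^{-1}\,\sigma(\beta_{m/p}),\qquad
\delta(\beta_m)\equiv\delta(\Psi)\,\Psi^{-1}\,\beta_m\pmod{p^{\ord_p(m)}}.
\]
In~\cite[Corollary~5.4]{DC-II} the factors $\Psi\,\sigma(\Psi)^{-1}$ and
$\delta(\Psi)\,\Psi^{-1}$ are identified with the matrices of the Cartier operator
and of the connection. This interpretation rests on~\cite{DC-I}, and we neither use
nor reprove it.

\section{Example}\label{sec:example}

We illustrate Remark~\ref{cutoff} with $f=v_1+v_2x+v_3x^2$ and $\mu=\Delta=[0,2]$.
Here $L_1=L_3=\{\v 0\}$ and $L_2=\{(k,-2k,k)\mid k\in\Z_{\ge0}\}$. With
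$z=v_1v_3/v_2^2$ formula~\eqref{explicit} gives
\[
\tilde\Psi=\begin{pmatrix}1&r&0\\0&q&0\\0&r&1\end{pmatrix},\qquad
\begin{aligned}
q&=\sum_{k\ge0}\binom{2k}kz^k=1+2z+6z^2+20z^3+\cdots,\\
r&=(1-q)/2=-z-3z^2-10z^3-\cdots.
\end{aligned}
\]
To obtain $\tilde\psi_m$ one keeps the powers $z^k$ with $2k<m$ in $q$ and those with
$2k\le m$ in $r$.

Take $p=m=2$. The $(1,2)$ entry of $\tilde\Psi\,\sigma(\tilde\Psi)^{-1}$ is
$(r-\sigma(r))/\sigma(q)=-z+\cdots$, in agreement with the entry $-z$ of
$\tilde\psi_2$. The bound $2k<m$ in all entries would turn the right-hand side
of~\eqref{frobenius} into the identity matrix, and the congruence would fail.

Now take $p=3$ and $m=6$. The middle entry of~\eqref{frobenius} states that
$q/\sigma(q)\equiv1+2z\pmod3$. The bound $2k\le m$ in all entries would therefore
require
\[
(1+2z)(1+2z^3)\equiv1+2z+6z^2+20z^3\pmod3,
\]
which fails at $z^4$.

\end{document}
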